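# Shape Dependence of the AC Response of a Viscoelastic Flux-Line Liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strongly the viscoelasticity of a flux-line liquid can change the ac permeability of a long superconducting sample, for any spectrum of stress relaxation times. Let $\epsilon$ be the ratio of the viscoelastic modulus to the magnetic compression modulus. For convex cross sections the change is at most $\epsilon/(1+\epsilon)$, and this bound is sharp. For all simply connected cross sections it is at most a universal constant times $\epsilon^{1/4}$. A single hole removes the restriction: a notched ring has a viscoelastic absorption peak of order one for arbitrarily small $\epsilon$. We obtain the permeability of this ring in closed form in the thin-neck limit. It yields the complex shear modulus of the vortex array, independently of the bulk viscosity.

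## 1. Introduction

The ac permeability $\mu=\mu'-i\mu''$ is a standard contactless probe of vortex dynamics. Local theories describe it through one complex penetration length, which accounts for friction, pinning and creep [1,2]. These theories ignore the shear stresses that distinguish a vortex liquid from a vortex solid.

Such stresses are included in flux-line hydrodynamics [3], where they make the electrical response nonlocal [4,5]. Chen and Marchetti [6] solved the ac problem for a half space and a slab, using a single stress relaxation time. They found two penetration lengths and, at large viscosity, a second low-frequency peak in $\mu''$. They also estimated that in YBCO the shear modulus is at most $10^{-3}$ of the compression modulus $c_L$. Since an ac field compresses the array, they concluded that the liquid–solid crossover is generally not detectable in $\mu$.

Other work has probed vortex shear by forcing flow along strongly pinned walls [7,8]. For electron liquids, an ac Corbino viscometer has been proposed [9]. Shavit, Shytov and Falkovich [10] showed that a viscous fluid crossing a curved electrode meets a resistance set by the curvature, a mechanism closely related to the one used below. We know of no earlier bound on the viscoelastic contribution to $\mu$, and of no way to make it large in a homogeneous sample.

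In this paper we show that the size of this contribution is governed by the shape of the cross section. Let $\mu_0$ be the permeability without viscoelastic stresses, and let $\Delta=\sup_\omega|\mu-\mu_0|$. Among materials whose viscoelastic modulus does not exceed $\epsilon c_L$, with $\epsilon\le1$, the supremum of $\Delta$ is as follows.

| Cross section | Supremum of $\Delta$ |
|---|---|
| Convex, including the slab | exactly $\epsilon/(1+\epsilon)$ |
| Simply connected | at most ${\rm const}\cdot\epsilon^{1/4}$, and not $O(\epsilon^\kappa)$ for any $\kappa>1/2$ |
| One hole | exactly $1$, for every $\epsilon>0$ |

The first two lines turn the estimate of Ref. [6] into bounds valid for all relaxation spectra. The third shows that its negative conclusion fails for rings. We also find the viscosity at which the second peak of the slab first appears.

Section 2 sets up the equations for a general cross section. Section 3 treats convex samples, simply connected samples and the notched ring. The two longer proofs are given in Appendices A and B.

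## 2. Flux-Line Hydrodynamics

We consider a long sample parallel to the static induction $B_0\hat{\bf z}$, in a uniform ac field $\hat{\bf z}\,\delta H_a e^{st}$ with $s=i\omega$. The cross section $\Omega$ is a bounded Lipschitz domain, and $D$ is $\Omega$ with its holes filled in. As in the analysis of Ref. [6], we neglect the normal fluid, the Hall force and surface barriers.

Let $b=\delta B_z/\delta H_a$, and let ${\bf u}$ be the vortex displacement multiplied by $B_0/\delta H_a$. The linearized London and force-balance equations are

$$b-\lambda^2\nabla^2b=-\nabla\cdot{\bf u},\qquad s\gamma{\bf u}-\nabla\cdot\sigma=-c_L\nabla b, \tag{2.1}$$

$$\sigma=K(s)(\nabla\cdot{\bf u})I+2G(s)\,e({\bf u}). \tag{2.2}$$

Here $\lambda>0$ is the London length, $\gamma$ is the friction, $c_L=B_0^2/4\pi$, and $e({\bf u})$ is the traceless part of the strain. The moduli are $G=s\tilde\eta_s$ and $K=s\tilde\eta_b$, where $\tilde\eta_s$ and $\tilde\eta_b$ are the frequency-dependent shear and bulk viscosities.

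We allow any positive distribution of relaxation rates,

$$G(s)=\int_0^\infty\frac{s}{s+r}\,d\nu_G(r),\qquad G_\infty=\int_0^\infty d\nu_G<\infty, \tag{2.3}$$

and likewise for $K$. We call such a function a relaxation function. The Maxwell model has a single rate $\omega_l$. We set $\epsilon=(K_\infty+G_\infty)/c_L$. At $s=i\omega$ with $\omega>0$, Eq. (2.3) gives

$${\rm Im}\,G\ge0,\qquad |G|^2\le G_\infty\,{\rm Re}\,G, \tag{2.4}$$

and likewise for $K$.

On the outer surface $b=1$. In a hole $b$ is uniform, and the fluxoid changes only as vortices cross the edge. All surfaces are free of viscoelastic traction, $\sigma\cdot{\bf n}=0$. For a slab this is the condition $\delta n=0$ on the vortex density used in Ref. [6].

It is convenient to use $w=1-b$, which belongs to $H_0^1(D)$ and is constant in each hole. Define the bilinear form

$$V({\bf u},{\bf v})=\int_\Omega\big[K(\nabla\cdot{\bf u})(\nabla\cdot{\bf v})+2G\,e({\bf u}):e({\bf v})\big],$$

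and let $V_\infty$ be the same form with $K_\infty$ and $G_\infty$. A displacement is admissible if it is square integrable and has finite $V_\infty$. The equations and boundary conditions then read

$$\int_D(w\psi+\lambda^2\nabla w\cdot\nabla\psi)+\int_\Omega{\bf u}\cdot\nabla\psi=\int_D\psi, \tag{2.5}$$

$$s\gamma\int_\Omega{\bf u}\cdot{\bf v}+V({\bf u},{\bf v})=c_L\int_\Omega{\bf v}\cdot\nabla w, \tag{2.6}$$

for all $\psi$ in the same class as $w$ and all admissible ${\bf v}$. The permeability is $\mu=1-|D|^{-1}\int_Dw$. A subscript $0$ will denote the solution for $K=G=0$, and $\|\cdot\|$ the $L^2$ norm.

If $\vartheta=\arg s$ lies in $[0,\pi)$, the arguments of $K$ and $G$ lie in $[0,\vartheta]$. The Lax–Milgram lemma, applied first to (2.6) and then to (2.5), gives a unique solution, analytic in $s$. Testing with the complex conjugate fields gives

$$\|w\|^2+\lambda^2\|\nabla w\|^2+c_L^{-1}\,\overline{\big[s\gamma\|{\bf u}\|^2+V({\bf u},\bar{\bf u})\big]}=\int_D\bar w .$$

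All terms on the left lie in a sector of opening $\vartheta$. Hence

$$|1-\mu|\le1/\cos(\vartheta/2). \tag{2.7}$$

At $s=i\omega$ the real part gives $|1-\mu|^2\le{\rm Re}(1-\mu)$. Thus $\mu$ and $\mu_0$ lie in a disk of unit diameter, and $\Delta\le1$ for every sample.

When there are no holes we can eliminate $w$. Let $L=-\nabla^2$ with Dirichlet conditions, let $J=(1+\lambda^2L)^{-1}$, and define

$$T({\bf u},{\bf v})=s\gamma\int_\Omega{\bf u}\cdot{\bf v}+c_L\langle\nabla\cdot{\bf u},J\nabla\cdot{\bf v}\rangle,\qquad \Phi({\bf v})=-c_L\langle\nabla\cdot{\bf v},J1\rangle,$$

where the brackets are the bilinear pairing of $H^{-1}$ with $H_0^1$. The problem becomes $T({\bf u},{\bf v})+V({\bf u},{\bf v})=\Phi({\bf v})$, while $T({\bf u}_0,{\bf v})=\Phi({\bf v})$. The difference ${\bf u}_1={\bf u}-{\bf u}_0$ therefore obeys

$$T({\bf u}_1,{\bf v})=-V({\bf u},{\bf v}) \tag{2.8}$$

for admissible ${\bf v}$, and

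$$c_L|\Omega|(\mu-\mu_0)=\Phi({\bf u}_1)=T({\bf u}_0,{\bf u}_1)=-T({\bf u}_1,{\bf u}_1)-V({\bf u},{\bf u}). \tag{2.9}$$

The flux-flow solution is ${\bf u}_0=\nabla\varphi$, with $\varphi=c_L[c_LL+s\gamma(1+\lambda^2L)]^{-1}1$. At $s=i\omega$ the spectral theorem gives

$$\|L\varphi\|\le|\Omega|^{1/2},\qquad \|\varphi\|\le\ell^2|\Omega|^{1/2},\qquad \ell^2=c_L/\omega\gamma. \tag{2.10}$$

## 3. Sample Shape and AC Permeability

### Convex samples

For every convex cross section, every $\lambda$ and $\gamma$, and all relaxation functions with $\epsilon\le1$,

$$|\mu(\omega)-\mu_0(\omega)|\le\frac{\epsilon}{1+\epsilon}\qquad\text{at all frequencies.} \tag{3.1}$$

To prove this we use the inequality $\|\nabla\nabla\varphi\|\le\|L\varphi\|$, which holds on convex domains for every $\varphi\in H_0^1$ with $L\varphi\in L^2$ [11]. It shows that ${\bf u}_0$ is admissible, with

$$V_\infty({\bf u}_0,\bar{\bf u}_0)=K_\infty\|L\varphi\|^2+G_\infty\big(2\|\nabla\nabla\varphi\|^2-\|L\varphi\|^2\big)\le\epsilon c_L|\Omega| .$$

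Define $X\ge0$ by ${\rm Re}\,V({\bf u},\bar{\bf u})=c_L|\Omega|X^2/\epsilon$. By (2.4) and the Schwarz inequality, both $|V({\bf u},{\bf u}_0)|$ and $|V({\bf u},\bar{\bf u}_0)|$ are at most $c_L|\Omega|X$. Write $E=|\mu-\mu_0|$. Equation (2.8) with ${\bf v}={\bf u}_0$, together with (2.9), gives $E\le X$.

Since $J\le1$, we also have $|\Phi({\bf u}_1)|^2\le c_L|\Omega|\,{\rm Re}\,T({\bf u}_1,\bar{\bf u}_1)$. Equation (2.8) with ${\bf v}=\bar{\bf u}_1$ then gives

$$E^2\le X-X^2/\epsilon .$$

Suppose that $E>\epsilon/(1+\epsilon)$. Then $X\ge E>\epsilon/2$, and the right side decreases with $X$ in this range. Hence $E^2\le E-E^2/\epsilon$, which contradicts the supposition. This proves (3.1).

The same proof applies to the slab $|y|<W$, which can also be solved directly. Expanding $w$ in $\cos k_jy$ and $u_y$ in $\sin k_jy$, with $k_j=(j+\tfrac12)\pi/W$, we obtain

$$1-\mu=\sum_{j\ge0}\frac{2}{k_j^2W^2}\,\frac{q_j}{1+(1+\lambda^2k_j^2)q_j},\qquad q_j=\frac{K+G+s\gamma/k_j^2}{c_L}. \tag{3.2}$$

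This is the two-length solution of Ref. [6] written as a sum over modes. For a Maxwell liquid with $\omega_l\ll\omega\ll c_L/\gamma W^2$ we have $q_j\to\epsilon$ and $\mu_0\to1$. If also $\lambda/W\to0$, then $1-\mu\to\epsilon/(1+\epsilon)$. The bound (3.1) is therefore sharp.

Equation (3.2) also locates the onset of the second peak. Write $K+G=\epsilon c_L\,m(s/\omega_l)$, where $m$ is a fixed relaxation function with $m(\infty)=m'(0)=1$. The static viscous length is then given by $\delta_0^2=\epsilon c_L/\gamma\omega_l$. Let $\epsilon\to0$ at fixed $\delta_0/W$ and $\lambda/W$. Using $\sum_j2/(k_j^4W^2)=W^2/3$, we find

$$\frac{\mu''}{\epsilon}\to{\rm Im}\,m(ix)+\frac{W^2}{3\delta_0^2}\,x,\qquad x=\omega/\omega_l. \tag{3.3}$$

The denominators in (3.2) are bounded away from zero for $|\arg s|\le3\pi/4$. The limit is thus locally uniform in $s$ and may be differentiated.

The slope of $x/(1+x^2)$ has minimum $-1/8$, at $x=\sqrt3$. By (2.3) and $m'(0)=1$, the slope of ${\rm Im}\,m(ix)$ is at least $-1/8$ for every spectrum. The threshold is therefore

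$$\delta_0^2=\tfrac83W^2 . \tag{3.4}$$

Below it, no spectrum gives a peak in any fixed range of $\omega/\omega_l$ as $\epsilon\to0$. Above it, the Maxwell model does.

### Simply connected samples

A reentrant corner concentrates the flow and raises the cost of shear. For a polygon with an interior angle $\alpha\in(\pi,2\pi)$, and a Maxwell shear modulus with $K=0$ and fixed $\omega_l$, we show in Appendix A that

$$\Delta\ge{\rm const}\cdot\epsilon^{\pi/\alpha}\qquad(\epsilon\to0). \tag{3.5}$$

One might hope to reach an effect of order one by cutting many notches or branches. This is impossible. Appendix A also proves that there is an absolute constant $C_0$ such that

$$|\mu(\omega)-\mu_0(\omega)|\le C_0\,\epsilon^{1/4} \tag{3.6}$$

for every simply connected cross section, at all frequencies and for all $\lambda$, $\gamma$ and relaxation functions. The reason is that every piece of the boundary is connected to the exterior, so flux can cross it at any scale without much shear.

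The proofs of (3.1) and (3.6) use only that $i\omega\gamma$ is nonzero and lies in the closed first quadrant. They therefore also hold for complex frictions with this property, such as those used to describe pinning and creep.

### The notched ring

Now consider a ring whose bore has area $A$. Two opposite notches with rounded tips leave a thin neck in the wall. Inside a square $|x|,|y|\le R$ the wall occupies $|y|<t(x)/2$, with the bore above and the exterior below, where

$$t(x)=\begin{cases}d+x^2/\rho,&|x|\le\rho,\\ \max(|x|,\,d+\rho),&\rho\le|x|\le R.\end{cases} \tag{3.7}$$

Here $d$ is the thickness of the neck and $\rho$ is the tip radius. Outside the square the shape is piecewise smooth and fixed in units of $R$. We define

$$C=\pi\sqrt{\rho/d},\qquad \omega_r=\frac{c_LC}{\gamma A},\qquad \Lambda=\frac{4A}{C\rho^2}. \tag{3.8}$$

The number $C$ is the usual conductance of a thin gap [12], and $\omega_r$ is the rate at which flux flow fills the bore. By the thin-neck limit we mean

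$$C\to\infty,\qquad \Lambda\to\infty,\qquad \frac{\ln(R/\rho)}{C}\to0,\qquad \frac{\lambda^2C^5}{R^2}\to0. \tag{3.9}$$

These conditions are compatible: one may take $\rho/R=C^{-1}$ and $\lambda/R=C^{-3}$. Let $f$ be the limiting value of $A/|D|$, which can be made as close to $1$ as we wish.

Let $\Lambda G(s)/c_L=g(s/\omega_r)$, where $g$ is any fixed relaxation function, and let $K$ be an arbitrary relaxation function. Appendix B proves that in the limit (3.9)

$$\mu(\omega)\to\frac{f}{1+i\omega/\omega_r+\Lambda\,G(i\omega)/c_L}, \tag{3.10}$$

uniformly on compact ranges of $\omega/\omega_r>0$.

The shear modulus is thus multiplied by the geometric factor $\Lambda$, and $G_\infty/c_L=g_\infty/\Lambda$ tends to zero while its effect stays finite. Physically, all the flux entering the bore must cross the neck, where the vortex array bends like a beam. A small compression of a large area is converted into a large shear of a small one.

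The bulk viscosity drops out of (3.10), whereas a slab senses only the sum $K+G$. In the same limit the shear modulus can be read off at each frequency, without assuming a relaxation model:

$$G(i\omega)=\frac{c_L}{\Lambda}\left[\frac{f}{\mu(\omega)}-1-\frac{i\omega}{\omega_r}\right]. \tag{3.11}$$

For a Maxwell liquid with $\omega_l/\omega_r\to0$, Eq. (3.10) separates into two Debye terms,

$$\frac{\mu}{f}\simeq\frac{g_\infty}{1+g_\infty}\,\frac{1}{1+i(1+g_\infty)\omega/\omega_l}+\frac{1}{1+g_\infty+i\omega/\omega_r}. \tag{3.12}$$

The first term is the liquid–solid crossover, and its peak has height $fg_\infty/[2(1+g_\infty)]$. For $g_\infty=1$ it is as high as the flux-flow peak. Since the convergence in (3.10) is locally uniform, both maxima persist in all sufficiently thin necks.

Between the two peaks $\mu\simeq f/(1+g_\infty)$, while (3.10) with $g=0$ gives $\mu_0\simeq f$. Take $K=0$, $f$ close to $1$ and $g_\infty$ large, and then take $\Lambda\ge g_\infty/\epsilon$ sufficiently large. This brings $\Delta$ as close to $1$ as desired for any given $\epsilon$, and establishes the last line of the table.

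To indicate the scales, $\rho=100\,d$ and a bore of radius $50\rho$ give $C\approx31$ and $\Lambda\approx10^3$. With $d=0.5\,\mu$m the bore radius is $2.5$ mm. For $G_\infty/c_L=10^{-3}$, Eq. (3.12) gives a peak of height about $f/4$, while no convex sample of a material with this $\epsilon$ can show a change larger than $10^{-3}$. We have not evaluated the corrections at finite $C$, so these numbers are only indicative.

## 4. Summary

We have shown that the smallness of viscoelastic effects in the ac permeability depends on the cross section as well as on the material. It holds with a sharp constant for convex samples and with a weaker power for all simply connected samples. It fails for a ring with a thin neck, whose permeability gives the complex shear modulus through Eq. (3.11).

These results hold within linear hydrodynamics, for long samples with traction-free surfaces. An experiment on the ring would need a neck many vortex spacings thick, weak surface pinning, and an amplitude small enough to keep the strain in the neck linear. The optimal exponent in (3.6) lies between $1/4$ and $1/2$, and we have not determined it.

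## Appendix A. AC response of simply connected samples

Here $\lesssim$ denotes inequality up to an absolute constant. Since $\Delta\le1$, we may assume $\epsilon\le1$. We fix $s=i\omega$ and prove (3.6) by constructing a flow that is close to ${\bf u}_0$ but has controlled strain.

**Comparison.** Let ${\bf v}\in H^1(\Omega)$ satisfy $\nabla\cdot{\bf v}=\nabla\cdot{\bf u}_0$. Denote by $|T|$ and $|V|$ the positive quadratic forms obtained by replacing $s\gamma$, $K$ and $G$ by their absolute values. Set

$$N^2=|T|({\bf u}_1)+|V|({\bf u}),\qquad N_v^2=|T|({\bf u}_0-{\bf v})+|V|({\bf v}).$$

Equation (2.8) gives

$$T({\bf u}_1,\bar{\bf u}_1)+V({\bf u},\bar{\bf u})=V({\bf u},\bar{\bf v})-T({\bf u}_1,\bar{\bf u}_0-\bar{\bf v}).$$

The terms on the left lie in the first quadrant, so their sum has modulus at least $N^2/\sqrt2$. The right side has modulus at most $NN_v$. Hence $N^2\le2N_v^2$, and (2.9) yields

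$$|\Omega|\,|\mu-\mu_0|\le2\ell^{-2}\|{\bf v}-{\bf u}_0\|^2+4\epsilon\|\nabla{\bf v}\|^2. \tag{A.1}$$

**Carrying flux to the boundary.** Let $S\in L^2(\Omega)$ vanish at distances greater than $2a$ from $\partial\Omega$. We claim that there is a field ${\bf p}\in H^1(\Omega)$ with

$$\nabla\cdot{\bf p}=S,\qquad a^{-1}\|{\bf p}\|+\|\nabla{\bf p}\|\lesssim\|S\|. \tag{A.2}$$

Take any boundary point as the origin. The complement of $\Omega$ is path connected and unbounded. It therefore contains a path $\Gamma$ that runs inside the square $|x|,|y|\le a$ from the origin to its edge. After a rotation we may suppose that $\Gamma$ ends on $y=a$. Then $\Gamma$ separates the two ends of the strip $0<y<a$.

Let $k(y)$ be a smooth bump of unit integral supported in $(0,a)$. Let $h(x)$ be smooth, equal to $1$ for $|x|\le2a$ and to $0$ for $|x|\ge3a$. Both are obtained by rescaling fixed functions. Define ${\bf q}=h(x)k(y)\hat{\bf x}$ on the component of the strip minus $\Gamma$ that contains the left end, and ${\bf q}=0$ elsewhere.

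This field jumps only across $\Gamma$. It is therefore smooth in $\Omega$, with $|{\bf q}|\lesssim a^{-1}$ and $|\nabla{\bf q}|\lesssim a^{-2}$. Its divergence in $\Omega$ equals $\varrho=h'(x)k(y)1_{x<0}$, a function on the plane with unit integral and $\|\varrho\|\lesssim a^{-1}$.

Now extend $S$ by zero and split it into pieces $S_j$ on a square grid of spacing $a$. Their integrals obey $|m_j|\le a\|S_j\|$. For each nonzero piece, construct ${\bf q}_j$ and $\varrho_j$ at a boundary point within $2a$ of its grid square. Then $S_j-m_j\varrho_j$ has zero integral and is supported in a concentric square of side $20a$.

On a square, any $L^2$ function of zero mean is the divergence of an $H_0^1$ field whose gradient is bounded in $L^2$ by a scale-independent multiple of the function's norm [13]. Let ${\bf p}_j$ be this field for $S_j-m_j\varrho_j$. Poincaré's inequality gives $\|{\bf p}_j\|\lesssim a\|S_j\|$. The large squares have bounded overlap, so ${\bf p}=\sum_j({\bf p}_j+m_j{\bf q}_j)$ satisfies (A.2).

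**The trial flow.** Davies [14], using Ancona's Hardy inequality [15], proved that on a simply connected plane domain every $\varphi$ in the domain of $L$ satisfies

$$\int_{{\rm dist}({\bf r},\partial\Omega)<a}|\nabla\varphi|^2\le114\,a^{1/2}\|L\varphi\|\,\|L^{1/4}\varphi\|$$

for all $a>0$. We have $\|L^{1/4}\varphi\|\le\|\varphi\|^{3/4}\|L\varphi\|^{1/4}$. By (2.10), the integral of $|{\bf u}_0|^2$ within $2a$ of the boundary is therefore $\lesssim Y$, where $Y=a^{1/2}\ell^{3/2}|\Omega|$.

Choose $a=\ell\sqrt\epsilon$, so that $|\Omega|\le Y/a^2$. Let $\chi$ equal $1$ within $a$ of the boundary and $0$ beyond $2a$, with $|\nabla\chi|\le1/a$. Then $S=\nabla\cdot(\chi{\bf u}_0)$ obeys $\|S\|^2\lesssim Y/a^2$. With ${\bf p}$ from (A.2), the field

$${\bf v}=(1-\chi){\bf u}_0+{\bf p}$$

has the same divergence as ${\bf u}_0$, and $\|{\bf v}-{\bf u}_0\|^2\lesssim Y$.

The first term of ${\bf v}$ has compact support in $\Omega$. Its squared gradient norm is thus the sum of the squared norms of its divergence and curl. Since ${\bf u}_0$ has no curl, $\|\nabla{\bf v}\|^2\lesssim Y/a^2$. Equation (A.1) now gives $|\mu-\mu_0|\lesssim(a/\ell)^{1/2}=\epsilon^{1/4}$, which is (3.6).

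**A reentrant corner.** To prove (3.5), take real $s=\omega_l$, so that $G=\epsilon c_L/2$. Near the corner [11],

$$\varphi=\varphi_*\,r^{\pi/\alpha}\sin(\pi\theta/\alpha)+\varphi_{\rm reg},\qquad\varphi_{\rm reg}\in H^2 .$$

By the maximum principle $\varphi$ is positive and superharmonic. By Hopf's lemma and comparison, it exceeds a positive multiple of $r^{\pi/\alpha}\sin(\pi\theta/\alpha)$ near the corner. The remainder is Hölder continuous with every exponent below $1$, so $\varphi_*>0$.

Let $\Sigma_1$ be the Hessian of the singular function, which is traceless, multiplied by a nonnegative smooth bump supported inside the sector. Put $\Sigma({\bf r})=\Sigma_1({\bf r}/a)$. Then $\int\Sigma:e({\bf u}_0)$ is a nonzero constant times $a^{\pi/\alpha}$, plus $O(a)$. On the other hand, writing ${\bf u}_0={\bf u}-{\bf u}_1$, integrating by parts and using (2.9),

$$\Big(\int\Sigma:e({\bf u}_0)\Big)^2\le c_L|\Omega|(\mu_0-\mu)\left[\frac{\|\nabla\cdot\Sigma\|^2}{s\gamma}+\frac{\|\Sigma\|^2}{2G}\right].$$

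For $a\propto\sqrt\epsilon$ the bracket stays bounded, so $\mu_0-\mu\ge{\rm const}\cdot\epsilon^{\pi/\alpha}$ at this $s$. By (2.7), $\mu-\mu_0$ is bounded and analytic in the right half plane. Its supremum on the imaginary axis is therefore at least as large, which proves (3.5).

## Appendix B. AC response for the notched ring

We first take $z=s/\omega_r$ real and positive, and write $g$ for $g(z)$. The solution of (2.5) and (2.6) is then the saddle point of

$$\mathcal L(w,{\bf u})=\int_D(2w-w^2)-\lambda^2\|\nabla w\|^2-2\int_\Omega{\bf u}\cdot\nabla w+\frac{s\gamma\|{\bf u}\|^2+V({\bf u},{\bf u})}{c_L}.$$

This functional is concave in $w$ and convex in ${\bf u}$, and its saddle value is $|D|(1-\mu)$. Any trial ${\bf u}$ gives an upper bound and any trial $w$ gives a lower bound. Our trial fields are adapted from the elementary theory of beams.

We use units in which $\rho=1$. In the neck $t=d+x^2$ and $t'^2\le4t$. Let $\chi(x)$ be a fixed smooth cutoff, equal to $1$ for $|x|\le\frac12$ and supported in $|x|<1$. With $M(x)=x^2/2-d/6$, differentiation gives $t^3(1/t)''=12M$. Integrating by parts over the real line, we find

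$$\int\frac{dx}{t}=C,\qquad \int t^3\big[(1/t)''\big]^2dx=12\int\frac{M''}{t}\,dx=12C,\qquad \int\frac{M^2}{t^3}\,dx=\frac{C}{12}. \tag{B.1}$$

Inserting powers of $\chi$ changes these integrals by $O(1)$. Equation (3.8) gives

$$\frac{s\gamma}{c_L}=\frac{zC}{A},\qquad \frac{G}{c_L}=\frac{gC}{4A}. \tag{B.2}$$

**Upper bound.** Let $h=\chi/t$, whose derivatives obey $h^{(k)}=O(t^{-1-k/2})$. In the neck take

$${\bf u}=U\big(-yh',\;h+\tfrac12y^2h''\big),$$

and take ${\bf u}=0$ elsewhere. This field has no divergence, so $K$ does not enter. It carries flux $Q=U\int h\,dx=U[C+O(1)]$ into the bore. Its strains are $e_{xx}=-e_{yy}=-Uyh''$ and $e_{xy}=Uy^2h'''/4$. Integrating across the neck and using (B.1),

$$\|{\bf u}\|^2=U^2[C+O(1)],\qquad 2\|e\|^2=U^2\Big[\tfrac13\int t^3h''^2dx+O(1)\Big]=U^2[4C+O(1)].$$

By (B.2), the last term of $\mathcal L$ equals $Q^2(z+g)A^{-1}[1+O(1/C)]$.

If $w_b$ is the value of $w$ in the bore, then $\int{\bf u}\cdot\nabla w=Qw_b$. Dropping the $\lambda^2$ term and maximizing over $w$ pointwise, we obtain

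$$|D|(1-\mu)\le|\Omega|+A(1-Q/A)^2+Q^2(z+g)A^{-1}[1+O(1/C)].$$

The choice $Q=A/(1+z+g)$ gives

$$\liminf\mu\ge\frac{f}{1+z+g}. \tag{B.3}$$

**Lower bound.** Let $\Sigma$ be any smooth, symmetric, traceless field with compact support in $\Omega$. We have

$$\int{\bf u}\cdot\nabla w=\int{\bf u}\cdot(\nabla w+\nabla\cdot\Sigma)+\int\Sigma:e({\bf u}).$$

Dropping the nonnegative $K$ term and completing squares therefore gives

$$|D|(1-\mu)\ge\int_D(2w-w^2)-\lambda^2\|\nabla w\|^2-\frac{A}{zC}\|\nabla w+\nabla\cdot\Sigma\|^2-\frac{2A}{gC}\|\Sigma\|^2. \tag{B.4}$$

We build $w$ and $\Sigma$ from three ingredients.

First, let $\Theta=\frac12+y/t(x)$ in the part of the wall inside the square. Extend it by a fixed Lipschitz function with values in $[0,1]$, equal to $1$ in the bore and $0$ on the outer surface. The integral of $|\nabla\Theta|^2$ over the part $|x|<\frac12$ of the neck is $C+O(1)$. Over the rest of the wall it is $O(\ln R)$.

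Second, let $\xi$ be a smooth function with values in $[0,1]$, fixed in units of $R$ and compactly supported in the limiting ring $d=\rho=0$. It vanishes near the neck and near all surfaces.

Third, let $P(\zeta)$ be smooth, equal to $0$ near $\zeta=-\frac12$ and to $1$ near $\zeta=\frac12$. The integral $I_P=\int P''^2d\zeta$ can be made arbitrarily close to $12$, its value for the cubic with zero end slopes. In the neck define the Airy function and stress

$$\Psi=\big(M+\tfrac12y^2\big)P(y/t),\qquad \Pi=\begin{pmatrix}\Psi_{yy}&-\Psi_{xy}\\-\Psi_{xy}&\Psi_{xx}\end{pmatrix}.$$

Then $\nabla\cdot\Pi=0$. Moreover $\Pi=I$ near the bore and $\Pi=0$ near the outer surface.

For constants $p,\beta\in[0,1]$ we take

$$w=p\Theta+\xi(1-p\Theta)+p\beta\chi\big(\tfrac12{\rm tr}\,\Pi-\Theta\big),\qquad \Sigma=p\beta\chi\big(\Pi-\tfrac12I\,{\rm tr}\,\Pi\big),$$

where the terms containing $\chi$ are confined to the neck. This $w$ equals $p$ in the bore and $0$ on the outer surface, and $\Sigma$ has compact support in $\Omega$. In the neck,

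$$\nabla w+\nabla\cdot\Sigma=p(1-\beta\chi)\nabla\Theta+p\beta(\Pi-\Theta I)\cdot\nabla\chi .$$

The last term is bounded, because $t\ge\frac14$ wherever $\nabla\chi\ne0$. Hence

$$\|\nabla w+\nabla\cdot\Sigma\|^2=p^2(1-\beta)^2C+O(\ln R). \tag{B.5}$$

Since $M=O(t)$, $M'=O(t^{1/2})$ and $|y|\le t/2$, we have

$$\partial_x^i\partial_y^j\Psi=O(t^{1-i/2-j}),\qquad \Psi_{yy}=MP''/t^2+O(1).$$

The squared traceless part of $\Pi$ is therefore

$$\tfrac12(\Psi_{yy}-\Psi_{xx})^2+2\Psi_{xy}^2=\frac{M^2P''^2}{2t^4}+O(1/t).$$

Using (B.1),

$$\|\Sigma\|^2=p^2\beta^2\,\frac{I_PC}{24}+O(1). \tag{B.6}$$

The same estimates give $w=O(1/t)$ and $\nabla w=O(1/t^2)$ in the neck. The neck thus contributes $O(C)$ to $\int(1-w)^2$, and $\|\nabla w\|^2=O(C^5+\ln R)$. By (3.9), both $C/A$ and $\lambda^2\|\nabla w\|^2/A$ tend to zero.

Outside the neck $|1-w|\le1-\xi$. Hence $\int_\Omega(2w-w^2)=|\Omega|-\int_\Omega(1-w)^2$ can be brought arbitrarily close to $|\Omega|$, relative to $|D|$, by the choice of $\xi$.

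We insert (B.5) and (B.6) in (B.4) and take the limit (3.9) at fixed $P$ and $\xi$. We then let $I_P\to12$ and $\xi\to1$, with the result

$$\liminf(1-\mu)\ge1-f+f\left[2p-p^2-p^2\left(\frac{(1-\beta)^2}{z}+\frac{\beta^2}{g}\right)\right].$$

The choices $\beta=g/(z+g)$ and $p=(z+g)/(1+z+g)$ give

$$\limsup\mu\le\frac{f}{1+z+g}. \tag{B.7}$$

When $g=0$, the same conclusion follows by taking $\beta=0$ and $\Sigma=0$.

Equations (B.3) and (B.7) establish the limit for all real $z>0$. By (2.7) and complex conjugation, the functions $\mu(z)$ are analytic and locally uniformly bounded in the plane cut along the negative real axis. Vitali's theorem extends the convergence, locally uniformly, to the whole cut plane. Setting $z=i\omega/\omega_r$ proves (3.10).
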